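\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\PGL}{\operatorname{PGL}}

\newtheorem{introthm}{Theorem}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{introdef}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
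\numberwithin{equation}{section}

\begin{document}

\title[Sharp bounds for Fano type surfaces]{Sharp bounds for Fano type surfaces with cyclic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Fano type surface with an automorphism of finite order at least $31$ admits a log crepant torus action, and that $31$ is optimal. We also give sharp bounds for the part of the group that lies in the torus and for the index of the complement, and we find the optimal constants for groups of rank two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complement turns a Fano type variety into a log Calabi--Yau pair of controlled index. Shokurov proved that complements on surfaces are bounded, and that the indices $1,2,3,4,6$ suffice in the non-exceptional case~\cite{Sho00}. Birkar established boundedness in every dimension~\cite{Bir19}. Recently, Loginov showed that the optimal bound for surface pairs with standard coefficients is $66$~\cite{Log26}. In another direction, finite groups acting on rational surfaces were classified birationally by Dolgachev and Iskovskikh~\cite{DI09}, and Blanc completed the cyclic case~\cite{Bla11}. A birational classification does not by itself produce complements. Indeed, a Fano type surface can have arbitrarily large Picard rank, and a complement on one of its minimal models need not lift to it.

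Moraga connected the two subjects in~\cite{Mor20a}. The main theorem of that paper asserts the existence of a constant $N$ with the following property. If a cyclic group of order at least $N$ acts on a Fano type surface, then some invariant $N$-complement is crepant to a pair with a $\gm$-action, and a subgroup of index at most $N$ lies in this torus. In higher dimensions, he treated abelian groups of maximal rank~\cite{Mor20b} and bounded the rank of a large abelian group in terms of the dual complex~\cite{Mor21}. Invariant complements on smooth del Pezzo surfaces and conic bundles are studied in~\cite{LPT25}. To our knowledge, no explicit value of $N$ has been given.

The constant $N$ plays three roles: it bounds the order of the group from below, and it bounds the index of the complement and the index of the subgroup from above. In this article, we find the best possible bound in each role. For the index of the subgroup, we find an exceptional case in which no bound exists, and we determine the largest possible subgroup in that case. Throughout, $A<\gm$ means that the given action of $A$ is the restriction of the torus action.

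\begin{introthm}\label{thm:cyclic}
Let $X$ be a Fano type surface and let $G\simeq \zz_m$ be a subgroup of $\Aut(X)$ with $m\geq 31$. Then we can find:
\begin{enumerate}
\item an integer $n\in\{1,2,3,4,6\}$ and a boundary $B$ on $X$,
\item a subgroup $A\leqslant G$, and
\item an $A$-equivariant birational map $X\dashrightarrow X'$,
\end{enumerate}
with the following properties:
\begin{enumerate}
\item $(X,B)$ is $G$-invariant and log canonical, and $n(K_X+B)\sim 0$,
\item $(X,B)$ is crepant to a projective log pair $(X',B')$,
\item $A<\gm\leqslant \Aut(X',B')$, and
\item $A$ has index at most $3$, unless the involution of $G$ fixes an irrational curve pointwise.
\end{enumerate}
In the exceptional case of $(4)$, we have $n\leq 2$ and $A$ is the largest subgroup of odd order of $G$. No larger subgroup then lies in a torus acting on a birational model of $X$.
\end{introthm}

The terminology of~\cite{Mor20a} allows a shorter formulation.

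\begin{introdef}
A projective variety $X$ has a {\em log crepant torus action} if some log Calabi--Yau pair $(X,B)$ is crepant to a log pair with a faithful $\gm$-action. It is {\em log crepant toric} if some such pair is crepant to a toric pair.
\end{introdef}

\begin{theo}
Every Fano type surface with an automorphism of finite order greater than $30$ has a log crepant torus action.
\end{theo}

Our second theorem shows that none of the bounds in Theorem~\ref{thm:cyclic} can be improved.

\begin{introthm}\label{thm:sharp}
The following statements hold.
\begin{enumerate}
\item There is a smooth del Pezzo surface with an automorphism of order $30$ and no log crepant torus action.
\item For every $m\geq 31$ and $n\in\{2,3,4,6\}$, there is a Fano type surface with a $\zz_m$-action on which the least index of an invariant complement is $n$.
\item For every $q$ prime to $3$, there is a Fano type surface with a $\zz_{3q}$-action which is not in the exceptional case, and for which no subgroup of index less than $3$ lies in a torus acting on a crepant model of a complement.
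\item For every even $m\geq 6$, there is a klt Fano surface with a $\zz_m$-action whose involution fixes a curve of genus $\lfloor (m-2)/4\rfloor$ pointwise.
\end{enumerate}
\end{introthm}

If $m$ is a power of $2$ in Theorem~\ref{thm:sharp}(4), then only the trivial subgroup lies in a torus. Thus the bound on the index of $A$ in~\cite[Theorem 1]{Mor20a}, with $A$ acting through the torus, needs the correction made above. As elements of the Cremona group, these automorphisms are among the roots of de Jonqui\`eres involutions described by Blanc~\cite{Bla11}. Our observation is that they act biregularly on klt Fano surfaces. Statement (1) is a variant of a computation of Avilov, Loginov and Przyjalkowski~\cite[\S 2]{ALP23}.

The same method gives the optimal constants for groups of rank two. In the notation of~\cite{Mor20a}, the inequality $g_2(G)\geq N$ says that $G$ has no cyclic subgroup of index at most $N$.

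\begin{introthm}\label{thm:rank-two}
Let $X$ be a Fano type surface and let $G\leqslant \Aut(X)$ be finite.
\begin{enumerate}
\item Assume that $G\simeq \zz_k\oplus\zz_{k'}$ with $k\mid k'$ and $k\geq 7$. Then $X$ has a unique $G$-invariant $1$-complement. It is $G$-equivariantly crepant to a toric pair, with $G<\gm^2$.
\item Assume that $g_2(G)\geq 480$. Then $G$ has a normal subgroup $A$ as in $(1)$ of index at most $12$, and the $A$-invariant $1$-complement is $G$-invariant.
\end{enumerate}
The constants $7$ and $480$ are optimal. In particular, the least constant for which~\cite[Theorem 2]{Mor20a} holds is $480$.
\end{introthm}

\begin{theo}
Every Fano type surface with a faithful action of $\zz_k^2$, where $k\geq 7$, is log crepant toric.
\end{theo}

The proofs use neither the boundedness of complements nor the results of~\cite{Mor20a}, although we follow that paper in separating large fiber-wise actions from large base actions. We construct the complement directly, from a torus acting on a surface dominated by $X$. An auxiliary klt Calabi--Yau boundary controls the curves of $X$ which are not torus invariant. The main difficulty is the choice of the torus when the group acts almost faithfully on the base of a conic bundle. There we minimize the number of zeros of a logarithmic $2$-form, and a remaining zero determines the torus.

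\section{Preliminaries}

In this section, we prove a criterion for a torus action to produce a complement, and we apply it to del Pezzo surfaces and to fibrations. The base field $\kk$ is algebraically closed of characteristic zero. Boundaries have rational coefficients, and group actions are faithful unless stated otherwise. For singularities of pairs we follow~\cite{KM98}.

\subsection{Complements and pluricanonical forms}

A normal projective surface $X$ is of {\em Fano type} if $(X,\Gamma)$ is klt and $-(K_X+\Gamma)$ is nef and big for some boundary $\Gamma$. Such a surface is rational, and its minimal resolution is of Fano type and has rational exceptional curves. A {\em log Calabi--Yau pair} is a projective log canonical pair $(X,B)$ with $K_X+B\sim_\qq 0$. If $n(K_X+B)\sim 0$, then $B$ is an {\em $n$-complement}.

Let $\eta$ be a non-zero rational $n$-canonical form and let $E$ be a prime divisor over $X$. We set
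\[
a_E(\eta):=1+\tfrac1n\ord_E(\eta).
\]
This is the log discrepancy of $E$ for the sub-pair $(X,-\frac1n\operatorname{div}\eta)$. The sub-pairs that $\eta$ defines on different birational models are crepant to each other. The form $\eta$ defines an $n$-complement on $X$ if and only if $a_E(\eta)\geq 0$ for all divisors over $X$ and $a_E(\eta)\leq 1$ for all curves on $X$. Every $n$-complement arises in this way, and it is invariant under a group if and only if $\eta$ is semi-invariant. In particular, it suffices to construct our complements on the minimal resolution.

\begin{definition}
Let $G\leqslant\Aut(X)$ be finite and abelian. We say that $(X,G)$ is of {\em product type} if $\kk(X)=\kk(z,w)$, where $G$ multiplies $z$ and $w$ by constants, and there is a $G$-invariant $n$-complement $B_0$ on the $z$-line such that:
\begin{enumerate}
\item $n\in\{1,2,3,4,6\}$,
\item $(\pp^1_z,B_0)\times(\pp^1_w,\{0\}+\{\infty\})$ is crepant to a pair $(X,B)$ with $B\geq 0$, and
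\item $G$ acts on $z$ through a group of order at most $3$, or $B_0=\{0\}+\{\infty\}$.
\end{enumerate}
\end{definition}

A finite cyclic subgroup of $\gm^2$ lies in a one-dimensional subtorus. Hence, if $G$ is cyclic and $(X,G)$ is of product type, then the conclusion of Theorem~\ref{thm:cyclic} holds with $X'=\pp^1\times\pp^1$ and $[G:A]\leq 3$.

The next lemma is standard (cf.~\cite[\S 3]{Bla11}).

\begin{lemma}\label{lem:h90}
Let a finite abelian group $G$ act on $\kk(z,w)$ with $g^*z\in\kk^*z$ and $g^*w\in\kk(z)^*w$ for all $g\in G$. After multiplying $w$ by a function of $z$, we have $g^*w\in\kk^*w$ for all $g\in G$.
\end{lemma}

\begin{proof}
The elements fixing $z$ multiply $w$ by roots of unity. Let $g$ generate the action on $z$, which has order $\ell$, and write $g^*w=\varphi w$. The norm of $\varphi$ is a constant $\lambda^\ell$. By Hilbert's Theorem 90, $\varphi/\lambda=\chi/g^*\chi$ for some $\chi\in\kk(z)^*$. We replace $w$ with $\chi w$.
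\end{proof}

\begin{setup}\label{setup}
For the rest of this section, $X$ is a smooth Fano type surface and $G\leqslant \Aut(X)$ is finite and abelian. We fix a $G$-invariant klt log Calabi--Yau pair $(X,\Delta)$ such that the support of $\Delta$ contains the finitely many negative curves of $X$. To construct it, take a klt pair with ample anti-log canonical divisor, add a small multiple of these curves and a general ample $\qq$-divisor, and average over $G$. Any further finite set of curves can be included in the same way. We write $a_E:=a_E(X,\Delta)$.
\end{setup}

Let $X\to Y$ be a birational morphism to a smooth surface. The push-forward $(Y,\Delta_Y)$ is crepant to $(X,\Delta)$. A {\em center} of $X\to Y$ is a point of $Y$ over which the morphism is not an isomorphism. Every exceptional curve $E$ has $a_E<1$, so $\mult_p\Delta_Y>1$ at every center $p$. If $O\subset Y$ is an irreducible curve and $\Delta_Y=(1-a_O)O+\Delta'$, then adjunction gives
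\begin{equation}\label{eq:adj}
0\leq \Delta'\cdot O\leq 2+a_OO^2 .
\end{equation}
If $X\to\pp^1$ is a fibration with fibers $F_t$, then
\begin{equation}\label{eq:cbf}
\sum_{t\in\pp^1}\bigl(1-\lct(X,\Delta;F_t)\bigr)\leq 2,
\end{equation}
because the moduli part of the canonical bundle formula has non-negative degree~\cite{Kaw97,Amb04}.

\begin{lemma}\label{lem:local}
Let $O$ be a smooth curve on a smooth surface germ $(W,p)$. Let $\Gamma=(1-\alpha)O+\Gamma'$, where $\Gamma'\geq 0$ does not contain $O$, and put $\mu:=(\Gamma'\cdot O)_p$. Let $E$ be a divisor with center $p$, and put $j:=a_E(W,O)$. Then
\[
a_E(W,\Gamma)\geq \alpha\ord_E(O)+(1-\mu)j .
\]
In particular, if $0<\alpha\leq 1$, $j\geq 2$ and $a_E(W,\Gamma)<1$, then $\mu>(1+\alpha)/2$.
\end{lemma}

\begin{proof}
If $\mu>0$, then $(W,O+\Gamma'/\mu)$ is log canonical by inversion of adjunction. Hence $\ord_E\Gamma'\leq\mu j$, which is also true if $\mu=0$. The inequality follows from $a_E(W,\Gamma)=j+\alpha\ord_E(O)-\ord_E\Gamma'$. The last claim is clear if $\mu>1$. Otherwise it follows from $1>\alpha+2(1-\mu)$.
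\end{proof}

\subsection{Complements from torus actions}\label{subsec:torus}

Let $\gm$ act on a rational surface $Y$. Then $Y$ has a dense invariant open subset $U\times\gm$ with $U\subset\pp^1$. Thus $\kk(Y)=\kk(z,w)$, where $z$ is invariant and $w$ has weight one. Put $z_t:=z-t$ for $t\in\kk$, and $z_\infty:=1/z$.

A divisor $E$ {\em lies over $t$} if $k_E:=\ord_E(z_t)$ is positive. In this case we call $E$ {\em vertical} of {\em multiplicity} $k_E$, and we set
\[
j_E:=a_E\left(\frac{dz_t}{z_t}\wedge\frac{dw}{w}\right)\in\zz_{\geq 0}.
\]
We have $j_E=0$ if and only if $E$ is monomial in $z_t$ and $w$, that is, if and only if $E$ is $\gm$-invariant. The other divisors are {\em horizontal}. Two of them, $\{w=0\}$ and $\{w=\infty\}$, are fixed pointwise by the torus. The rest are non-invariant curves on $U\times\gm$.

\begin{lemma}\label{lem:necessary}
A non-trivial element of $\gm$ fixes no irrational divisor pointwise. If $\gm$ preserves a log Calabi--Yau pair on $Y$, then $\{w=0\}$ and $\{w=\infty\}$ are log canonical places, and every irrational divisor has log discrepancy $1$.
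\end{lemma}

\begin{proof}
An irrational divisor is a horizontal curve on $U\times\gm$, where the action is free. An invariant pair is defined by a form $f(z)w^i(dz\wedge dw/w)^{\otimes n}$. Its log discrepancies at $\{w=0\}$ and $\{w=\infty\}$ are $\pm i/n$, so $i=0$.
\end{proof}

In the rest of this subsection, $X\to Y$ is a $G$-equivariant birational morphism to a smooth surface with a $\gm$-action commuting with $G$. We assume that $G$ acts on the $z$-line through a cyclic group. By Lemma~\ref{lem:h90}, we may assume that $G$ multiplies $z$ and $w$ by constants. We put
\[
e:=|G\cap\gm|,\qquad \ell:=|G|/e ,
\]
so that $\ell$ is the order of the action on $z$. We denote by $C\subset Y$ the closure of a general orbit.

\begin{definition}
A point $t\in\pp^1$ is {\em special} if some non-invariant curve of $X$ lies over it. For special $t$ we set $r_t:=1$. For other $t$ we set $r_t:=1-1/k$, where $k$ is the largest multiplicity of a curve of $X$ over $t$. Finally,
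\[
\psi_t:=\inf\{a_E/k_E \mid E \text{ is an invariant divisor over } t\}.
\]
\end{definition}

The functions $r_t$ and $\psi_t$ are $G$-invariant. Some curve of $Y$ lies over $t$, and it is invariant, so $\psi_t\leq 1$. If $t$ is not special, then $r_t\leq 1-\psi_t$. The next inequality is a form of the degree condition for divisorial polytopes~\cite{IS11}.

\begin{lemma}\label{lem:base}
We have $\sum_t(1-\psi_t)\leq 2$.
\end{lemma}

\begin{proof}
Let $\Delta$ be defined by $\Phi^{-1}(dz\wedge dw/w)^{\otimes q}$. Since $\Delta_Y$ is effective, $\Phi=\sum_{i=i_0}^{i_1}f_i(z)w^i$ with $f_{i_0}f_{i_1}\neq 0$. Since the pair is klt, $i_0<0<i_1$. Choose $\lambda\in(0,1)$ with $\lambda i_0+(1-\lambda)i_1=0$, and put $c_t:=\lambda\ord_tf_{i_0}+(1-\lambda)\ord_tf_{i_1}$. An invariant divisor $E$ over $t$ is monomial, so $\ord_E\Phi\leq k_Ec_t$. Therefore
\[
a_E/k_E\geq 1+\ord_t(dz)-c_t/q .
\]
We sum over $t$, using $\sum_t c_t=0$ and $\sum_t\ord_t(dz)=-2$.
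\end{proof}

Let $W$ be obtained from $Y$ by blowing up $\gm$-fixed centers for as long as possible. Then $\gm$ acts on $W$, and no center of $X\to W$ is fixed. Each center $p$ lies on a unique invariant curve $O$, the closure of its orbit. A non-invariant curve $E\subset X$ over $t$ is contracted to such a point. In that case $O$ lies over $t$, and $j_E=a_E(W,O)$.

\begin{lemma}\label{lem:special}
Let $p\in O\subset W$ be a center over $t$.
\begin{enumerate}
\item We have $k_OO^2\leq C^2$. If $e>k_OO^2$, then $\psi_t<2/(e-k_OO^2)$.
\item If $-K_Y\cdot C\leq e/2$, then $j_E\leq 1$ for every curve $E\subset X$ contracted to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of $p$ in $\gm$ has order $k_O$. Hence the orbit of $p$ under $G\cap\gm$ consists of at least $e/k_O$ points of $O$. Write $\Delta_W=(1-a_O)O+\Delta'$. At each of these points $\mult\Delta'>a_O$. By~\eqref{eq:adj}, we get $a_Oe/k_O<2+a_OO^2$. This gives the bound for $\psi_t\leq a_O/k_O$.

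If $O^2\leq 0$, then clearly $k_OO^2\leq C^2$. Otherwise $O$ maps to a nef curve $\bar O\subset Y$, and $k_O\bar O$ is part of a member of the pencil containing $C$. Hence $k_OO^2\leq k_O\bar O^2\leq \bar O\cdot C\leq C^2$.

Suppose that $j_E\geq 2$. By Lemma~\ref{lem:local}, the local intersection of $\Delta'$ with $O$ exceeds $1/2$ at each of the above points. Near them, $\Delta'$ is horizontal and $\operatorname{div}(z_t)=k_OO$. So the degrees of $z$ on the horizontal components of $\Delta$, weighted by their coefficients, add up to more than $e/2$. But this sum is at most $\Delta_Y\cdot C=-K_Y\cdot C$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Assume the following conditions:
\begin{enumerate}
\item[(V1)] every vertical curve $E\subset X$ has $j_E\leq 1$, and
\item[(V2)] every special point $t$ has $\psi_t<1/6$ if $\ell\leq 2$, has $\psi_t<1/3$ if $\ell=3$, and has $\psi_t<1/2$ if $\ell\geq 4$.
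\end{enumerate}
Then $(X,G)$ is of product type.
\end{proposition}

\begin{proof}
Put $R:=\sum_t r_t\{t\}$. By (V2), $r_t>0$ implies $\psi_t\leq 1/2$. We use Lemma~\ref{lem:base} repeatedly to find a complement $B_0\geq R$.

Assume $\ell\geq 4$, and suppose that $r_t>0$ for some $t\in\kk^*$. The orbit of $t$ has $\ell$ points, so $\ell=4$ and $\psi_t=1/2$. Then $t$ is not special, and an invariant curve of $X$ of multiplicity at least $2$ lies over it. For a second choice of $\Delta$ containing this curve we get $\psi_t<1/2$, which contradicts Lemma~\ref{lem:base}. Hence we can take $B_0=\{0\}+\{\infty\}$.

Assume $\ell\leq 3$. We claim that $\deg R\leq 2$. This is clear if no point is special, so let $t_0$ be special. If $\ell=3$, then $1-\psi_{t_0}>2/3$ forces $t_0\in\{0,\infty\}$. Since $2/3+3/2>2$, we get $r_t=0$ on $\kk^*$. If $\ell\leq 2$, then $\sum_{t\neq t_0}(1-\psi_t)<7/6$. So at most two other points have $r_t>0$, and if there are two, both have $r_t=1/2$. This proves the claim.

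The quotient of $(\pp^1,R)$ by $G$ has a boundary of degree at most $2$, with coefficients $1-1/k$ for $k\in\zz_{>0}\cup\{\infty\}$. Either it has at most two points, or its type is one of
\[
(2,2,k),\ (2,2,2,2),\ (2,3,3),\ (3,3,3),\ (2,3,4),\ (2,4,4),\ (2,3,5),\ (2,3,6).
\]
In each case it is bounded above by an $n$-complement with $n\in\{1,2,3,4,6\}$. Let $B_0$ be the log pull-back of this complement.

Write $B_0=\sum_t\beta_t\{t\}$, and let $\eta$ define $(\pp^1,B_0)\times(\pp^1,\{0\}+\{\infty\})$. Horizontal divisors have $a_E(\eta)\in\{0,1\}$. A curve $E\subset X$ over $t$ has $a_E(\eta)=j_E+k_E(1-\beta_t)$. This is at most $1$, by (V1) and $\beta_t\geq r_t$.
\end{proof}

Lemma~\ref{lem:special} and Proposition~\ref{prop:criterion} give a numerical criterion.

\begin{corollary}\label{cor:small-orbits}
Assume that $-K_Y\cdot C\leq e/2$. Assume also that $e-C^2$ is at least $12$ if $\ell\leq 2$, at least $6$ if $\ell=3$, and at least $4$ if $\ell\geq 4$. Then $(X,G)$ is of product type.
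\end{corollary}

\subsection{Surfaces dominating a del Pezzo surface}

We use the following classical facts, for which we refer to~\cite{DI09}. A smooth projective rational surface with a finite group action maps equivariantly and birationally onto a conic bundle, or onto a del Pezzo surface of invariant Picard rank one. The latter is $\pp^2$ or $\pp^1\times\pp^1$, or it has degree at most $6$. By the tables in~\cite[\S 6]{DI09}, the automorphism group of a del Pezzo surface of degree at most $5$ has order at most $648$, has no element of order greater than $30$, and contains no $\zz_k^2$ with $k\geq 7$.

\begin{lemma}\label{lem:quadric}
Let $G$ be cyclic of order $m\geq 31$. Assume that there is an equivariant birational morphism $X\to\pp^1\times\pp^1$ such that $G$ exchanges the rulings. Then $(X,G)$ is of product type.
\end{lemma}

\begin{proof}
In suitable coordinates a generator is $(p,q)\mapsto(q,\lambda p)$. It commutes with the diagonal $\gm$-action, which contains its square. We apply Corollary~\ref{cor:small-orbits} with $\ell=2$, $e\geq 16$, $C^2=2$ and $-K\cdot C=4$.
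\end{proof}

\begin{proposition}\label{prop:del-pezzo}
Assume that $G$ is cyclic of order at least $31$, or that $G\simeq\zz_k\oplus\zz_{k'}$ with $k\mid k'$ and $k\geq 7$. Assume that $X$ has no $G$-equivariant $\pp^1$-fibration. Then $(X,G)$ is of product type. If $G$ is not cyclic, then $X$ maps equivariantly and birationally onto $\pp^2$, where $G$ acts diagonally.
\end{proposition}

\begin{proof}
We have an equivariant morphism $X\to Y$ to a del Pezzo surface of invariant Picard rank one and degree at least $6$.

If the degree is $6$, then $\Aut(Y)$ is an extension of the dihedral group of order $12$ by $\gm^2$. The image of $G$ contains a non-trivial rotation, since otherwise the invariant Picard rank is at least $2$. Such a rotation centralizes at most $4$ elements of $\gm^2$. Hence $|G|\leq 48$, and $|G|\leq 24$ if $G$ is cyclic. This is a contradiction.

If $Y=\pp^1\times\pp^1$, then the subgroup preserving the rulings commutes with an element exchanging them. So it embeds in $\PGL_2$, and $G$ has a cyclic subgroup of index at most $4$. Thus we are in the cyclic case, and Lemma~\ref{lem:quadric} applies.

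Let $Y=\pp^2$. An abelian subgroup of $\PGL_3$ of finite order greater than $9$ is diagonalizable. No center of $X\to Y$ is a coordinate point, since otherwise $X$ would have an equivariant $\pp^1$-fibration.

Suppose that a center $p$ lies in the open torus. Since $\mult_p\Delta_Y>1$ and $\deg\Delta_Y=3$, some $G$-orbit of components of $\Delta_Y$ is a reduced curve of degree $d$ with multiplicity $r>d/3$ at $p$. The orbit of $p$ has $|G|$ points. Intersecting with a general polar curve gives
\[
31\,r(r-1)\leq d(d-1)<3r(3r-1).
\]
Hence $r=1$ and $d\leq 2$. The equation of the curve is semi-invariant and is not a monomial. So, up to a permutation of the coordinates, $(x_1/x_0)^2$ or $x_1x_2/x_0^2$ is $G$-invariant. In the first case we take $z=x_1/x_0$, so that $\ell\leq 2$, $e\geq 16$ and $C$ is a line. In the second case we take $z=x_1x_2/x_0^2$, so that $e\geq 31$ and $C$ is a conic. In both cases Corollary~\ref{cor:small-orbits} applies to the subtorus $\ker z$.

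Suppose now that all centers lie on the coordinate lines, and let $\omega$ be the $2$-form defining the toric boundary. If $a_E(\omega)\leq 1$ for all curves $E\subset X$, we are done. Otherwise, Lemma~\ref{lem:local} gives a point on a coordinate line $L$ where the rest of $\Delta_Y$ has local intersection greater than $1/2$ with $L$. By~\eqref{eq:adj}, its orbit has $\ell\leq 5$ points. Corollary~\ref{cor:small-orbits} applies to the subtorus fixing $L$ pointwise, because $C$ is a line and $e\geq 31/\ell$.
\end{proof}

\subsection{Fibrations with a large action on the fibers}

Let $x\colon X\to\pp^1$ be a $G$-equivariant $\pp^1$-fibration, with fibers $F_t$ and general fiber $F$. We denote by $G_b$ the group induced on the base, and by $G_f$ the kernel of $G\to G_b$.

\begin{proposition}\label{prop:fiber}
Assume that $G_f$ and $G_b$ are cyclic and that $|G_f|\geq 3$. Then $G_f$ fixes pointwise two disjoint $G$-invariant sections. Moreover, $X$ maps equivariantly onto a Hirzebruch surface on which $G$ lies in a maximal torus. If $|G_f|\geq 4$ and $|G|\geq 31$, then $(X,G)$ is of product type.
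\end{proposition}

\begin{proof}
A generator of $G_f$ has two fixed points on the geometric generic fiber, with distinct multipliers $\lambda,\lambda^{-1}\in\kk^*$. So each of them is rational and $G$-invariant. The two sections are disjoint, since the fixed locus is smooth. We contract all fiber components that do not meet the first section. On the resulting Hirzebruch surface, $G$ preserves each of two disjoint sections and each of two fibers, so it lies in a maximal torus. For the last claim, we apply Corollary~\ref{cor:small-orbits} to the fiber-wise $\gm$-action. Here $e=|G_f|$, $\ell=|G_b|$, $C^2=0$ and $-K\cdot C=2$.
\end{proof}

\subsection{Fibrations with a large action on the base}

In this subsection, $G$ is cyclic of order $m\geq 31$ and $|G_f|\leq 3$. We choose the coordinate $x$ so that $G$ multiplies it by constants, and we put $b:=|G_b|$. Thus $b$ is at least $31$, $16$ or $11$ when $|G_f|$ is $1$, $2$ or $3$, respectively. We write $\Delta^h$ for the part of $\Delta$ that dominates the base.

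\begin{lemma}\label{lem:chains}
Let $t\in\kk^*$. Then $\lct(X,\Delta;F_t)\geq 1-2/b$, and $F_t$ is a reduced chain. If $F_t$ is reducible, then each of its two ends $E$ satisfies $\Delta^h\cdot E>2/3$.
\end{lemma}

\begin{proof}
The first claim is~\eqref{eq:cbf} applied to the orbit of $t$. Since $2/b<1/3$, it implies that $F_t$ is reduced and that its components have coefficients less than $1/3$ in $\Delta$. A leaf $E$ of the dual tree of a reduced reducible fiber is a $(-1)$-curve. Hence $1=\Delta\cdot E<\Delta^h\cdot E+1/3$. As $\Delta^h\cdot F=2$, there are only two leaves.
\end{proof}

The next proposition is the only source of the exceptional case in Theorem~\ref{thm:cyclic}. We denote by $G_{\rm odd}$ the largest subgroup of odd order, and by $G^2$ the subgroup of squares.

\begin{proposition}\label{prop:bisection}
Assume that $|G_f|\leq 2$. Let $H$ be a $G$-invariant curve of one of the following kinds:
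\begin{enumerate}
\item[(a)] $H=S+S'$ is a sum of two distinct sections with $a_S+a_{S'}\leq 1/2$, or
\item[(b)] $H$ is an irreducible bisection with $a_H\leq 1/6$, whose normalization is branched exactly over $0$ and $\infty$.
\end{enumerate}
Then properties $(1)$--$(3)$ of Theorem~\ref{thm:cyclic} hold with $n\leq 2$ and $A=G_{\rm odd}$. If no non-trivial element of $G$ fixes an irrational curve pointwise, then they hold with $A=G^2$.
\end{proposition}

\begin{proof}
\textit{Step 1:} We construct the complement. In case (a), put $n:=1$ and $\kappa:=a_S+a_{S'}$. In case (b), put $n:=2$ and $\kappa:=2a_H$. Let $s^n=x$. Over $\kk(s)$ the curve $H$ splits, so $\kk(X)(s)=\kk(s,u)$ with $H$ given by $u=0$ and $u=\infty$. The lifts of the elements of $G$ have the form $(s,u)\mapsto(\xi s,\varphi(s)u^{\pm1})$. They preserve $\omega:=\frac{ds}{s}\wedge\frac{du}{u}$ up to sign. Hence $\eta:=\omega^{\otimes n}$ is a $G$-semi-invariant form on $X$, and all $a_E(\eta)$ lie in $\frac1n\zz_{\geq0}$. We must show that $a_E(\eta)\leq 1$ for each curve $E\subset X$. This is clear if $E$ dominates the base, so let $E\subset F_t$.

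Let $\tilde E$ be a divisor of $\kk(s,u)$ above $E$. Passing from $E$ to $\tilde E$ multiplies log discrepancies by the ramification index. We let $\gm$ scale $u$. Starting from $\pp^1_s\times\pp^1_u$, we blow up fixed points until the center of $\tilde E$ is a fiber component $O$, or a non-fixed point of such a component. The non-invariant part of the crepant transform of $\Delta$ is effective and has degree $\kappa$ on the fibers. By Lemma~\ref{lem:local}, or trivially if $\tilde E=O$, we have
\[
a_{\tilde E}\geq a_O+(1-\kappa)j_{\tilde E}.
\]
If $t\in\{0,\infty\}$, then $j_{\tilde E}=a_{\tilde E}(\omega)$, and so $1\geq a_E>(1-\kappa)a_E(\eta)$. This gives $a_E(\eta)<2$ in case (a), and $a_E(\eta)<3/2$ in case (b). In both cases $a_E(\eta)\leq 1$. If $t\in\kk^*$, then the cover is unramified over $t$. By Lemma~\ref{lem:chains}, we have $a_O\geq 7/8$ and $E$ has multiplicity one. Hence $j_{\tilde E}=0$ and $a_E(\eta)=1$.

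\textit{Step 2:} We construct the torus. In case (a), the group $G^2$ preserves both sections. By Lemma~\ref{lem:h90}, it lies in a one-dimensional subtorus acting on $\pp^1_s\times\pp^1_u$. As $G_{\rm odd}\leqslant G^2$, we are done.

In case (b), let $\tau$ be the covering involution. Each element of $G$ has a unique lift preserving both $u=0$ and $u=\infty$. This lifts $G$ to a group commuting with $\tau$. By Lemma~\ref{lem:h90}, we may assume that it multiplies $s$ and $u$ by constants. Then $\tau(s,u)=(-s,\varphi(s)/u)$, where $\varphi$ is even and $G$-semi-invariant.

Let $G'\leqslant G$, and suppose that $\varphi(s)=\chi(s)\chi(-s)$ with $\chi$ semi-invariant under $G'$. Put $v:=u/\chi(s)$. Then $\tau(s,v)=(-s,1/v)$, so $G'$ multiplies $v$ by $\pm1$. Hence $(G')^2$ lies in the torus scaling $s$. This torus acts faithfully on $X':=(\pp^1_s\times\pp^1_v)/\tau$ and preserves $\eta$. The boundary defined by $\eta$ on $X'$ is effective, since $\tau$ has finitely many fixed points.

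To find $\chi$, it suffices to write the divisor of $\varphi$ on $\kk^*$ as $D+(-1)^*D$ with $D$ invariant under $G'$. Indeed, the remaining factor is then an even monomial. If $G'$ acts on $s$ with odd order, this is possible because $-1$ permutes the $G'$-orbits freely. In particular, we can always take $A=G_{\rm odd}$. It is also possible if all zeros and poles of $\varphi$ in $\kk^*$ have even order.

So we can take $A=G^2$, unless some $g\in G$ has $g^*s=-s$ and $\varphi$ has odd order at some point of $\kk^*$. In that situation, $g\tau(s,u)=(s,\pm\varphi(s)/u)$ fixes the curve $u^2=\pm\varphi(s)$ pointwise. The image of this curve in $X$ is fixed pointwise by $g$. It is a double cover of the $x$-line with at least $b\geq 16$ branch points, so it is irrational.
\end{proof}

\begin{definition}
A {\em frame} is a pair of disjoint $G$-invariant sections $S,S'$ which meet the two ends of every reducible fiber over $\kk^*$. Let $y$ be a function with divisor $S'-S$ on the generic fiber. Up to sign, the form $\omega:=\frac{dx}{x}\wedge\frac{dy}{y}$ depends only on the unordered frame. The {\em defect} of the frame is
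\[
\sum_{E\subset X}\max\{0,a_E(\omega)-1\}.
\]
\end{definition}

\begin{proposition}\label{prop:frame}
If there is a frame, then $(X,G)$ is of product type.
\end{proposition}

\begin{proof}
We choose a frame of minimal defect, and put $\alpha:=a_S$ and $\alpha':=a_{S'}$. If some fiber over $\kk^*$ is reducible, we order the sections so that $\alpha\leq\alpha'$. We will find a subtorus satisfying (V1) and (V2).

\textit{Step 1:} We construct a toric model. Contract all fiber components that do not meet $S'$. The result is a toric surface with boundary $S+S'+F_0+F_\infty$, and $G$ lies in its torus $T$. We may take $x,y$ as a basis of characters. Blow up $T$-fixed centers for as long as possible, and call the result $Y$. Each center of $X\to Y$ is a point of $S$ over $\kk^*$, or a point of $F_0\cup F_\infty$ not fixed by $T$. By Lemma~\ref{lem:chains}, the curves over centers of the first kind arise from successive blow-ups on $S$. So they have $a_E(\omega)=1$.

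If the defect is zero, then $\omega$ defines a complement and we are done. We assume that it is positive. We call a component $P$ of $F_0$ or $F_\infty$ on $Y$ {\em bad} if a curve $E\subset X$ with $a_E(\omega)\geq 2$ is contracted to a point $p\in P$. We represent toric divisors by their vectors $(\ord x,\ord y)$. Thus $S'=(0,1)$, $S=(0,-1)$, and $P=\pm\nu(1,\rho)$. Here $\nu$ is the multiplicity of $P$ in its fiber, and we call $\rho\in\qq$ its {\em slope}.

To a bad component $P$ we attach the primitive character $z:=y^\nu x^{-\nu\rho}$ and the subtorus $T_P:=\ker z$. We use the notation of Subsection~\ref{subsec:torus} for the action of $T_P$ on $Y$. Since $z$ is a coordinate on $P$, the $G$-orbit of $p$ has $\ell$ points, and $e=m/\ell$. Put $N:=\nu\ell$. The function $z^\ell$ is $G$-invariant, so $|G_f|$ divides $N$.

The non-toric part of $\Delta_Y$ has degree $\alpha+\alpha'$ on $F$. Let $\mu$ be its local intersection with $P$ at $p$. By Lemma~\ref{lem:local},
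\begin{equation}\label{eq:bad}
N(1+a_P)/2<N\mu\leq\alpha+\alpha'\leq 2 .
\end{equation}
In particular $N\leq 3$.

\textit{Step 2:} We prove (V2) for every bad component. First, we claim that $\alpha<1/6$ if some fiber over $\kk^*$ is reducible. In that case $S^2+S'^2\leq -b$ on $X$, so~\eqref{eq:adj} gives
\[
b\leq 2/\alpha+2/\alpha'.
\]
If $|G_f|=1$, then $\alpha\leq 4/31$. If $|G_f|=2$, then $N=2$ and $\alpha'>1/2$ by~\eqref{eq:bad}. So $16<2/\alpha+4$. If $|G_f|=3$, then $N=3$ and $\alpha>1/2$, which gives the contradiction $b<8$. The claim follows.

The fixed points of $T_P$ lie in $F_0\cup F_\infty$. So each curve $O$ in Lemma~\ref{lem:special} is $S$ or a component of one of these fibers. If $O=S$, then some fiber over $\kk^*$ is reducible, $O$ lies over $z=\infty$, and $\psi_\infty\leq\alpha<1/6$. Otherwise $O^2\leq 0$, and $\psi_t<2\ell/m$. This proves (V2).

\textit{Step 3:} We prove (V1) unless one of the sections is very negative. Replacing $x$ with $1/x$ if needed, we may fix a bad component $P\subset F_0$. Let $\sigma^-\leq\sigma^+$ be the extreme slopes of the components of $F_0$ on $Y$, and let $\rho^-\leq\rho^+$ be those of $F_\infty$. The corresponding components meet $S$ or $S'$, so they have multiplicity one. The fan of $Y$ gives
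\[
S^2=\sigma^--\rho^+\leq\rho-\rho^+,\qquad S'^2=\rho^--\sigma^+\leq\rho^--\rho .
\]
Let $d$ be the distance from $\rho$ to the interval $[\rho^-,\rho^+]$. Then $S^2\leq -d$ if $\rho<\rho^-$, and $S'^2\leq -d$ if $\rho>\rho^+$.

The number $-K_Y\cdot C$ is the sum of the coefficients of the two vectors $\pm\nu(1,\rho)$, each written in the cone of the fan that contains it. The vector $\nu(1,\rho)$ contributes $1$. The opposite vector contributes at most $\nu$ if $d=0$, and $\nu+\nu d$ otherwise. By Lemma~\ref{lem:special}, condition (V1) holds as soon as
\begin{equation}\label{eq:thirty}
2\ell+2N(1+d)\leq m .
\end{equation}
If $N=3$, then $\alpha,\alpha'>1/2$ by~\eqref{eq:bad}. By~\eqref{eq:adj}, we get $S^2,S'^2\geq -3$. So $d\leq 3$, and the left side of~\eqref{eq:thirty} is at most $30$. If $N\leq 2$ and $d\leq 6$, then the left side is at most $30$ for $\ell=1$, and at most $32$ for $\ell=2$. In the latter case $m$ is even, so~\eqref{eq:thirty} holds again.

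We may therefore assume that $d>6$. If $\rho>\rho^+$, then $S'^2\leq -7$, so $\alpha'\leq 2/7$ and $\alpha>1/2-2/7>1/6$. By Step 2, there is no center over $\kk^*$. The situation is then symmetric in $S$ and $S'$, and we exchange them. Thus, from now on,
\[
\rho<\rho^--6 \qquad\text{and}\qquad \alpha\leq 2/7 .
\]
Since $\alpha+\alpha'<3/2$, every bad component has $N\leq 2$. We replace $P$ with the bad component of $F_0$ of smallest slope, which preserves these inequalities.

\textit{Step 4:} We use the minimality of the defect. In this step only, the notation refers to an arbitrary bad component whose slope lies in $[\sigma^-,\rho^+]$. We claim that:
\begin{enumerate}
\item[(i)] $\psi_t\geq 3/14$ for all $t\neq\infty$, so that only $\infty$ can be special, and
\item[(ii)] if $N=1$, then some toric divisor $Q$ on $X$ has $\ord_Q(z)\geq 2$.
\end{enumerate}

Let $t_0:=z(p)\in\kk^*$. The curve $E$ lies over $t_0$ and satisfies $j_E+k_E=a_E(\omega)\geq 2$. Hence $r_{t_0}>0$. We look for a second point $t_1\neq\infty$ with $r_{t_1}>0$. If $\ell=2$, take $t_1=-t_0$. If $\nu=2$, take $t_1=0$, over which $S'$ has multiplicity $2$.

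If $N=1$, we claim that $t_1=0$ works as well. The closure $S''$ of the curve $\{z=t_0\}\subset T$ is a $G$-invariant section. It is disjoint from $S$, because the slope lies in $[\sigma^-,\rho^+]$. Over $\kk^*$ it meets the same fiber components as $S'$. So $S,S''$ is a frame, with form $\omega''=\frac{z}{z-t_0}\,\omega$. Passing from $\omega$ to $\omega''$ lowers the log discrepancy of each divisor over $t_0$ by its multiplicity. It raises that of each divisor over $0$ by its multiplicity, and it changes no other. If $r_0=0$, then the log discrepancy of each curve of $X$ over $0$ goes from $0$ to $1$. Hence the defect drops, which is a contradiction.

By (V2), we have $\psi_{t_0},\psi_{t_1}\leq 1/2$. Moreover $\psi_\infty\leq\alpha\leq 2/7$. Any $t\neq\infty$ differs from one of $t_0,t_1$, so Lemma~\ref{lem:base} gives
\[
(1-\psi_t)+\tfrac12+\tfrac57\leq 2 .
\]
This proves (i), because $\ell\leq 2$ and $3/14>1/6$. If $N=1$, then $0$ is not special and $r_0>0$. This proves (ii), since invariant divisors over $0$ are toric.

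\textit{Step 5:} We prove (V1) for $T_P$. Step 4 applies to $P$. If (V1) fails, then some curve $E'\subset X$ over $z=\infty$ has $a_{E'}(\omega)=j_{E'}\geq 2$. It is contracted to a point of a bad component $P'$ with $\ord_{P'}(z)<0$. If $P'\subset F_0$, then its slope is less than $\rho$, which is excluded. So $P'\subset F_\infty$, and its slope satisfies $\rho+6<\rho'\leq\rho^+$. Thus Step 4 also applies to $P'$.

Let $\Delta$ be defined by $\Phi^{-1}\omega^{\otimes q}$. Then $\Phi$ is a Laurent polynomial in $x,y$. The log discrepancies of toric divisors are the values of the convex, positively homogeneous function
\[
h(v):=-\tfrac1q\min\{\langle u,v\rangle\mid u \text{ is an exponent of }\Phi\}.
\]
We claim that
\begin{equation}\label{eq:forks}
h(1,\rho)<\alpha\qquad\text{and}\qquad h(-1,-\rho')<\alpha .
\end{equation}
For a component with $N=2$, this follows from~\eqref{eq:bad} and $\alpha'\leq 1$.

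Assume that $P$ has $N=1$, and let $Q=(i,i\rho+j)$, with $j\geq 2$, be given by (ii). We have $i\geq 1$, because $z$ has a simple zero along $S'$ and poles along the toric components of $F_\infty$. The derivative of the convex function $s\mapsto h(1,s)$ equals $-\alpha$ for $s\ll 0$. Its jump at $s=\rho$ is $1/q$ times the length of the corresponding edge of the Newton polygon of $\Phi$, so it is at least $\mu$. Since $\mu>1/2>\alpha$, we obtain
\[
1\geq h(Q)\geq i\,a_P+j(\mu-\alpha)\geq a_P+2(\mu-\alpha)>1+2(a_P-\alpha).
\]
Hence $h(1,\rho)=a_P<\alpha$.

Assume that $P'$ has $N=1$, and let $Q'$ be given by (ii) for $P'$. As before, $Q'\neq S'$. If $Q'\subset F_0$, then its slope exceeds $\rho'$. So the character $z$ of $P$ has $\ord_{Q'}(z)>6$, and $\psi_0<1/6$. This contradicts (i) for $P$. Therefore $Q'\subset F_\infty$, and the computation above applies to $s\mapsto h(-1,s)$. This proves~\eqref{eq:forks}.

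Finally, convexity gives
\[
6\alpha<(\rho'-\rho)\alpha=h(0,\rho-\rho')\leq h(1,\rho)+h(-1,-\rho')<2\alpha ,
\]
which is absurd. So (V1) holds, and Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\section{Proof of the main theorems}

In this section, we prove Theorem~\ref{thm:cyclic} and the two statements of Theorem~\ref{thm:rank-two}. In both proofs we replace $X$ with its minimal resolution.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
We fix $\Delta$ as in Setup~\ref{setup}. We show that $(X,G)$ is of product type or that Proposition~\ref{prop:bisection} applies.

\textit{Step 1:} We reduce to a fibration with $|G_f|\leq 2$. By Propositions~\ref{prop:del-pezzo} and~\ref{prop:fiber}, we may assume that there is an equivariant $\pp^1$-fibration with $|G_f|\leq 3$. Suppose that $|G_f|=3$, and consider a reducible fiber over $\kk^*$. It is a reduced chain by Lemma~\ref{lem:chains}. So $G_f$ preserves each component and acts non-trivially on it. Apart from the nodes, $G_f$ thus has exactly two fixed points on the fiber, one on each end. Hence the two fixed sections form a frame, and Proposition~\ref{prop:frame} applies.

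From now on $|G_f|\leq 2$ and $b\geq 16$. Suppose that $X$ maps equivariantly, over the base, onto a Hirzebruch surface. A generator of $G$ is a semisimple element of its connected automorphism group, so it lies in a maximal torus. We denote by $C_0$ and $C_1$ the two sections preserved by this torus, with $C_0^2\leq 0$.

\textit{Step 2:} We treat the case in which all fibers over $\kk^*$ are irreducible. Let $X\to Y$ be a relatively $G$-minimal conic bundle. If $Y$ has no singular fiber, then $C_0,C_1$ give a frame. Otherwise $Y$ has one or two singular fibers, and a generator $g$ exchanges the two components of each. In this case $Y$ has a section $S$ with $S^2<0$.

For two sections $S_1,S_2$, the number $-(S_1-S_2)^2$ counts the singular fibers in which they meet different components. Hence $gS\neq S$ and $-2\leq 2S^2-2S\cdot gS$. So $S$ and $gS$ are disjoint $(-1)$-curves, and there are two singular fibers. Likewise $(S-g^2S)^2=0$ gives $g^2S=S$. Contract $S$ and $gS$. The result has Picard rank two, and the components of $F_0$ become fibers of two rulings exchanged by $g$. Thus Lemma~\ref{lem:quadric} applies.

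\textit{Step 3:} We assume that some fiber over $\kk^*$ is reducible, and we find a component of $\Delta^h$ with coefficient greater than $2/3$. There are at least $16$ reducible fibers. We contract $X$, not necessarily equivariantly, to a conic bundle $Y$ with exactly $16$ singular fibers. Put $L:=K_Y+2F$. Then $L^2=-16$ and $L+\Delta_Y\equiv 2F$, so $L\cdot\Delta_Y=12$.

Write $\Delta_Y^h=\sum_i c_iH_i$ and $d_i:=H_i\cdot F$. Since $(L+H_i)\cdot H_i=2p_a(H_i)-2+2d_i\geq 0$, we have
\[
2d_i=(L+\Delta_Y)\cdot H_i\geq L\cdot H_i+c_iH_i^2\geq(1-c_i)L\cdot H_i .
\]
The divisor $L$ is negative on all fiber components, and $\Delta_Y$ contains some of them. As $\sum_i c_id_i=2$, we get
\[
12<\sum_i c_i\,L\cdot H_i\leq\frac{4}{1-\max_i c_i}.
\]
So some component has coefficient $c>2/3$. Let $H\subset X$ be its $G$-orbit. Then $H\cdot F\leq 2$.

\textit{Step 4:} We treat the case $H\cdot F=2$. The rest of $\Delta^h$ has degree less than $2/3$ on $F$. By Lemma~\ref{lem:chains}, $H$ meets both ends of every reducible fiber over $\kk^*$. Put $L:=K_X+2F$ and $R:=(L+H)\cdot H=2p_a(H)+2\geq 0$.

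We contract $X$ to a Hirzebruch surface, keeping an end of each of these fibers. The quantity $2R-H^2=(L+H)^2-L^2$ vanishes on the Hirzebruch surface. A blow-up at a point where $H$ has multiplicity $r\in\{0,1,2\}$ increases it by $2r-r^2$. The first blow-up in each reducible fiber over $\kk^*$ has $r=1$. Hence $2R-H^2\geq 16$ on $X$, and
\[
4=(L+\Delta)\cdot H\geq R-(1-c)H^2\geq(2c-1)R+16(1-c).
\]
If $H$ is reducible, this gives $1-c\leq 1/4$, and Proposition~\ref{prop:bisection}(a) applies. Assume that $H$ is irreducible. Its normalization has at most $R<12$ branch points, and they form a $G_b$-invariant set. So they are $0$ and $\infty$. Then $R\geq 2$ gives $1-c\leq 1/6$, and Proposition~\ref{prop:bisection}(b) applies.

\textit{Step 5:} We treat the case in which $H=S$ is a $G$-invariant section. Here $a_S<1/3$. By Lemma~\ref{lem:chains} and $\Delta^h\cdot F=2$, the section $S$ meets an end of every reducible fiber over $\kk^*$. We contract $X$ equivariantly to a Hirzebruch surface $Y$, keeping the opposite end over $\kk^*$, and keeping the component that meets $S$ over $0$ and $\infty$. All centers over $\kk^*$ lie on $S$. So if $S$ is disjoint from $C_0$ or from $C_1$, we obtain a frame.

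Otherwise $S\neq C_0$ and $S\cdot C_0\geq 1$. Put $\kappa:=-C_0^2$. By~\eqref{eq:adj},
\[
(1-a_S)\,S\cdot C_0\leq 2-\kappa\,a_{C_0}.
\]
Hence $S\cdot C_0\leq 2$ and $\kappa\, a_{C_0}<4/3$. If $\kappa\geq 10$, then $a_S+a_{C_0}<1/3+2/15<1/2$, and Proposition~\ref{prop:bisection}(a) applies.

If $\kappa\leq 9$, then $S\cdot C_1=\kappa+S\cdot C_0\leq 11<b$. By $G$-invariance, $S$ meets neither $C_0$ nor $C_1$ over $\kk^*$. So in toric coordinates $S$ is the graph of a monomial. It is therefore an orbit closure of a one-dimensional subtorus, and this subtorus contains $G$. We have $e=m$ and $C\equiv S$, so $C^2=\kappa+2S\cdot C_0\leq 13$ and $-K_Y\cdot C\leq 15$. Thus Corollary~\ref{cor:small-orbits} applies.

\textit{Step 6:} We conclude. If no non-trivial element of $G$ fixes an irrational curve pointwise, then we have found $A$ of index at most $3$. Otherwise, some element $\sigma$ of prime order fixes such a curve. Then $(X,G)$ is not of product type, so Proposition~\ref{prop:bisection} gives $n\leq 2$ and $A=G_{\rm odd}$. By Lemma~\ref{lem:necessary}, $\sigma$ lies in no torus acting on a birational model. Hence $\sigma$ is the involution of $G$, and every subgroup larger than $G_{\rm odd}$ contains it.
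\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank-two}]
For a finite group $\Gamma$, let $c(\Gamma)$ be the least index of a cyclic subgroup. It does not increase on passing to a subgroup.

\textit{Step 1:} We prove (1). Here $c(G)=k\geq 7$. Suppose that $X$ has an equivariant $\pp^1$-fibration. Each of $G_f$ and $G_b$ is cyclic or isomorphic to $\zz_2^2$, and at least one is cyclic since $|G|>16$. If one is cyclic, then the other has order at least $k$. So both are cyclic of order at least $7$, and Proposition~\ref{prop:fiber} applies. If there is no such fibration, then Proposition~\ref{prop:del-pezzo} applies. In both cases $(X,G)$ is of product type. The kernel of the action on $z$ is cyclic, so it has index greater than $3$. Hence $B_0=\{0\}+\{\infty\}$, which gives the required complement.

In both cases, $X$ also dominates $\pp^2$ or a Hirzebruch surface, with $G$ inside the torus. So $G$ contains the $k$-torsion of the torus. An invariant $1$-complement is defined by $\Phi^{-1}\frac{dx}{x}\wedge\frac{dy}{y}$, where the exponents of $\Phi$ lie in the anticanonical polygon and are congruent modulo $k$. By log canonicity, their convex hull contains the origin. On $\pp^2$ the exponents lie in $[-1,2]^2$, so $\Phi$ is constant. On a Hirzebruch surface, the exponents of the fiber coordinate $y$ lie in $[-1,1]$, so they vanish. The exponents of $x$ then lie in $[-1,1]$, so they vanish too. This proves uniqueness.

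\textit{Step 2:} We reduce (2) to group theory. Here $c(G)>480$. It suffices to find a normal abelian subgroup $A$ of rank at most two and index at most $12$. Indeed, then $c(A)>40$, so (1) applies to $A$. By uniqueness, its complement is $G$-invariant. To find $A$, we may replace $X$ with any equivariantly birational surface.

\textit{Step 3:} We treat del Pezzo surfaces of invariant Picard rank one. In degree at most $5$ we have $|G|\leq 648$, so $c(G)\leq 324$. In degree $6$ we take $A=G\cap\gm^2$. A finite subgroup of $\PGL_3$ has order at most $360$, or permutes three non-collinear points, or fixes a point~\cite[\S 4]{DI09}. In the second case we take $A=G\cap\gm^2$. In the third case we blow up the point and obtain a conic bundle.

On $\pp^1\times\pp^1$, the group $G$ is conjugate into $\Gamma\wr\zz_2$ for a finite group $\Gamma<\PGL_2$. If $\Gamma$ is $A_4$, $S_4$ or $A_5$, then $c(\Gamma\wr\zz_2)\leq 480$. So $\Gamma$ is cyclic or dihedral, and $A=G\cap\gm^2$ is normal of index at most $8$.

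\textit{Step 4:} We treat conic bundles. We have $c(G)\leq|G_f|\,c(G_b)$ and $c(G)\leq|G_b|\,c(G_f)$. Every finite group $\Gamma<\PGL_2$ other than $A_5$ has $c(\Gamma)\leq 6$. Suppose that one of $G_f,G_b$ has order at most $60$. Then the two inequalities force both to be $A_5$. So $G\simeq A_5\times A_5$ and $c(G)=240$, a contradiction.

Hence $G_f$ and $G_b$ are cyclic or dihedral of order greater than $60$. Let $Z_f$ and $Z_b$ be their largest cyclic subgroups. Conjugation preserves the pair of multipliers of an element of $Z_f$ on a general fiber, so $G$ acts on $Z_f$ by $\pm1$. Let $A$ consist of the elements that centralize $Z_f$ and map into $Z_b$. It is normal of index at most $4$. It is a central extension of a cyclic group by $Z_f$, so it is abelian of rank at most two.

The optimality of the constants is proved in the next section.
\end{proof}

\section{Optimality of the bounds}

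In this section, we prove Theorem~\ref{thm:sharp} and the last claim of Theorem~\ref{thm:rank-two}. We begin with the surfaces responsible for the constants $31$ and $7$ (cf.~\cite[\S 2]{ALP23}).

\begin{proposition}\label{prop:dp1}
Let $X=\{w^2=z^3+f(x,y)\}\subset\pp(1,1,2,3)$, where $f$ is a square-free sextic. Then every log Calabi--Yau pair $(X,B)$ has at most one log canonical place. In particular, $X$ has no log crepant torus action.
\end{proposition}

\begin{proof}
The surface $X$ is a smooth del Pezzo surface of degree one. Its anticanonical curves are irreducible, and each is smooth or has one ordinary cusp. If $\lfloor B\rfloor\neq 0$, then $B$ is an anticanonical curve for degree reasons. It is smooth by log canonicity, and it is the only log canonical place.

Assume that $\lfloor B\rfloor=0$, and let $p$ be the center of a log canonical place. Then $\mult_pB>1$. Take $C\in|-K_X|$ through $p$, and write $B=\lambda C+(1-\lambda)B'$, where $B'\geq 0$ does not contain $C$. Since $B'\cdot C=1$, the point $p$ must be the cusp of $C$.

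Let $X_1\to X$ be the blow-up with weights $(2,3)$ adapted to the cusp, with exceptional curve $E$. We denote strict transforms by a subscript $1$. The curve $E$ contains two singular points $p_2,p_3$, of indices $2$ and $3$, and $C_1$ meets it transversally at one other point. We have
\[
B_1\cdot E=\tfrac16\ord_EB\leq\tfrac56,\qquad B_1'\cdot E=\tfrac16\ord_EB'\leq\tfrac16\,B'\cdot C=\tfrac16 .
\]
So all coefficients of the different $\frac12p_2+\frac23p_3+B_1|_E$ are at most $5/6$. By inversion of adjunction, $(X_1,E+B_1)$ is plt near $E$. Hence $E$ is the only log canonical place over $p$. Then $5=\ord_EB\leq 6\lambda+(1-\lambda)$, so $\lambda\geq 4/5$. This can happen for only one curve $C$. The last claim follows from Lemma~\ref{lem:necessary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We write $\zeta_r$ for a primitive $r$-th root of unity. For (1), take $f=x(x^5+y^5)$ in Proposition~\ref{prop:dp1}. The automorphism $(x,y,z,w)\mapsto(x,\zeta_5y,\zeta_3z,-w)$ has order $30$.

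For (2) and (3), choose integers $k_1,k_2,k_3\geq 2$ with $\sum_i 1/k_i>1$, and put $t_i:=\zeta_3^i$. On $\pp^1_z\times\pp^1_w$, we perform $k_i$ successive blow-ups over $(t_i,0)$, always on the strict transform of $\{z=t_i\}$. Let $X$ be the result. Its exceptional curves are monomial in $(z-t_i,w)$, with weights $(j,1)$ for $1\leq j\leq k_i$. For small $\epsilon>0$, the boundary
\[
(1-\epsilon)\{w=0\}+\sum_i\left(1-\frac{1-\epsilon}{k_i}\right)\{z=t_i\}
\]
defines a klt log Fano pair, and these curves have log discrepancy at most $1$ for it. So $X$ is of Fano type.

Let $\zz_m$ scale $w$, with $m\geq 31$. An invariant $n$-complement with $n\leq 6$ is defined by $\Phi^{-1}(dz\wedge dw/w)^{\otimes n}$ with $\Phi\in\kk(z)[w^{\pm1}]$. The exponents of $w$ lie in $[-n,n]$ and are congruent modulo $m$. So there is only one exponent, and it is zero by log canonicity. Thus these complements correspond to the $n$-complements on $\pp^1$ with coefficient at least $1-1/k_i$ at $t_i$. For the triples $(2,2,2)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$, the least such $n$ is $2$, $3$, $4$ and $6$, respectively. This proves (2).

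Now take the triple $(2,2,2)$. Let $\zz_{3q}$ be generated by $\sigma\colon z\mapsto\zeta_3z$ and by $w\mapsto\zeta_qw$. The action is diagonal, so no irrational curve is fixed. A subgroup of index less than $3$ contains $\sigma$. Suppose that $\sigma$ lies in a $\gm$ acting on a crepant model of a complement $(X,B)$. By Lemma~\ref{lem:necessary}, $\sigma$ fixes a log canonical place pointwise. This place must lie over $z=0$ or $z=\infty$, so the corresponding fiber of $z$ has log canonical threshold $0$. The fibers over the $t_i$ have thresholds at most $1/2$. Since $1+3/2>2$, this contradicts~\eqref{eq:cbf} for the klt boundary $(1-\epsilon)B+\epsilon\Delta$ with $\epsilon$ small. This proves (3).

For (4), let $m=2b$ and consider
\[
Z:=\{p^2-q^2=s^{2b}+t^{2b}\}\subset\pp(1_s,1_t,b_p,b_q).
\]
This hypersurface is quasi-smooth and well formed, with $-K_Z=\mathcal{O}_Z(2)$. So it is a klt Fano surface. The involution $\tau(s,t,p,q)=(-s,t,p,-q)$ has finitely many fixed points on $Z$, so $X:=Z/\tau$ is a klt Fano surface too. The automorphism $g\colon s\mapsto\zeta_{2b}s$ commutes with $\tau$ and has order $2b$ on $X$. On $X$, the involution $g^b$ agrees with $q\mapsto -q$. Hence it fixes the image of $\{q=0\}$ pointwise. With $t=1$ and $x=s^2$, this image is the curve $p^2=x^b+1$, which has genus $\lfloor(b-1)/2\rfloor$.
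\end{proof}

\begin{proof}[Optimality in Theorem~\ref{thm:rank-two}]
For $f=x^6+y^6$, the group $\zz_6^2$ acts on the surface of Proposition~\ref{prop:dp1} by scaling $x$ and $y$. So $7$ cannot be lowered. The group $A_5\wr\zz_2$ acts on $\pp^1\times\pp^1$. It has order $7200$ and its largest cyclic subgroup has order $15$, so $g_2=479$. Its only normal abelian subgroup is trivial. So $480$ cannot be lowered.
\end{proof}

\begin{remark}
Theorem~\ref{thm:cyclic} does not extend to pairs with a prescribed boundary, as considered in~\cite[Theorem 3.2]{Mor20a}. For $b\geq 2$, let $D=\{p^2=s^{2b}+t^{2b}\}\subset\pp(1,1,b)$. Then $(\pp(1,1,b),\frac12D)$ is a klt log Fano pair with a $\zz_{2b}$-action, and $D$ is irrational. By Lemma~\ref{lem:necessary}, no complement $B\geq\frac12D$ is crepant to a pair with a $\gm$-action.
\end{remark}

\end{document}
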